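# Forward-backward trajectories for nonlinear quantum dynamics: Q-based model for measurement with hidden noise bounded at all times

Claude

*Autonomous unpublished manuscript*

## Abstract

Reid and Drummond have modeled quantum measurement by phase-space trajectories that split into a deterministic amplified part and a hidden noise at the vacuum level. Their amplifier is linear. We prove that this structure survives nonlinearity. First, for a class of bosonic Hamiltonians that includes lattice $\phi^4$ theory, we construct continuous trajectories whose density is exactly the Q function. They obey Hamilton's equations with a hidden force, for which we give a sharp mean-square bound. No Fokker-Planck form is assumed. Second, for every nonlinear amplifier satisfying a hyperbolicity condition, and every quantum state, the trajectories stay within a fixed root-mean-square distance of classical orbits **for all time**. The orbit is selected by one past and one future boundary condition. This gives a classical limit with error $O(\sqrt\hbar)$ that does not grow with time. Third, the label of the orbit is distributed according to Born's rule for a projective measurement. For entangled systems we derive the projected state and the premises of weak macroscopic realism, with explicit error bounds.

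## I. Introduction

A hidden-variable account of quantum mechanics must violate Bell inequalities. It must also explain why macroscopic quantities appear to have definite values that obey classical causal laws.

Reid and Drummond [1], building on Refs. [2-4], address both tasks by treating the Husimi Q function as the probability density of real amplitudes $x$ and $p$. Measurement is parametric amplification with gain $G=e^{gt}$. The amplified variable takes the form
$$x(t)=Gx_j+\delta x(t). \tag{1.1}$$
Here $x_j$ is the outcome, and $\delta x$ is a vacuum-level noise propagated backward from a future boundary. The complementary variable propagates forward. From this hybrid structure they argue for Born's rule, projection and weak macroscopic realism [5]. Reference [6] develops the account of collapse.

The equivalence theorems of Ref. [1] require a second-order equation for Q, with constant diffusion and uncoupled equations for $x$ and $p$. DeWitt and Feintzeig [7] gave a forward-time version of the second-order model. Friederich and Tyagi [8,9] identified two obstacles. One is that the trajectories have not been shown to represent every Q function. The other is that many Hamiltonians produce derivatives of order higher than two.

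There is also reason to doubt that Eq. (1.1) has a nonlinear analogue, since unstable motion magnifies quantum corrections. Following Golse and Paul [10], Cotler and Hernández [11] bounded the Wasserstein distance between the Q function of an arbitrary state and its classically evolved initial value by $e^{Ct}\sqrt\hbar$. Such bounds cease to be informative at times of order $\log(1/\hbar)$. This is the time an amplifier needs to produce a macroscopic outcome.

In this paper we show that a future boundary condition removes the exponential growth. Our main result (Results III.1 and III.2) is that, for nonlinear amplifiers and all states,
$$\lambda(t)=\Lambda(t)+\delta(t),\qquad \langle|\delta(t)|^2\rangle\le K^2\quad\text{for all }t\ge0. \tag{1.2}$$
The amplitudes $\lambda(t)$ have exactly the Q distribution, $\Lambda(t)$ is an exact classical orbit, and $K$ is explicit and independent of the state. We also show that each such amplifier measures a sharp observable (Result IV.2).

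Our trajectories differ from those of Ref. [1] in that the hidden force depends on the state and is not white noise. Some change is unavoidable: independent white noise cannot reproduce the Q function of any pure non-Gaussian state of one mode (Result II.3).

Several ingredients are borrowed. Guidance equations and currents for the Q function appear in Refs. [12-14]. What we add is a bound on the hidden force and a proof that the trajectories exist. The bound is an estimate of Hörmander's type [15], and our treatment of zeros follows Bohmian mechanics [16]. Equation (1.2) is a mean-square form of shadowing [17], proved with an indefinite Lyapunov form [18]. Vaníček [19] used shadowing for a different purpose, to approximate quantum fidelity. Asymptotic observables are known in scattering theory, for repulsive potentials [20] and for Bohmian trajectories [21]. Here the nonlinearity need not decay at infinity.

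### A. Layout of paper

Section II gives the trajectories, and Sec. III their forward-backward decomposition. Born's rule is derived in Sec. IV. Macroscopic realism and entanglement are treated in Sec. V. Appendix A proves the trajectory theorems, Appendix B two facts about classical orbits, and Appendix C that the measurement is projective.

### B. Definitions

We set $\hbar=1$. Brackets $\langle Z\rangle$ denote averages over trajectories, and $\|Z\|_2=\langle|Z|^2\rangle^{1/2}$.

**Definition (1): Q function.** For $M$ modes, let $\alpha_j=(x_j+ip_j)/2$ and $\lambda=(x,p)\in\mathbb R^{2M}$. In terms of coherent states,
$$Q(\lambda,t)=\frac{\langle\alpha|\rho(t)|\alpha\rangle}{(4\pi)^M},\qquad T_f=\int\frac{d\lambda}{(4\pi)^M}\,f(\lambda)|\alpha\rangle\langle\alpha| .$$
Thus $T_f$ is the antinormally ordered operator with symbol $f$, and $\mathrm{Tr}\,\rho T_f=\int fQ\,d\lambda$.

**Definition (2): Admissible evolution.** Time is divided into finitely many intervals. On each, the Hamiltonian $H$ is a self-adjoint extension of $T_h$, defined on Schwartz states. The symbol $h$ is real and smooth, and it and its derivatives are polynomially bounded. Write
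$$F=(2\nabla_ph,\,-2\nabla_xh),\qquad \partial_j=\frac{\partial}{\partial\alpha_j}=\partial_{x_j}-i\partial_{p_j},\qquad h_{jk}=\partial_j\partial_kh .$$
Hamilton's equations are $\dot\lambda=F(\lambda)$, and their solutions are called *orbits*. We require, on bounded time intervals,
$$\int dt\int d\lambda\;Q\Big(\frac{|F|}{1+|\lambda|}+\sum_{j,k}|h_{jk}|^2\Big)<\infty. \tag{1.3}$$

If $h$ has bounded second derivatives, Eq. (1.3) holds for every state. In lattice $\phi^4$ theory it holds for every state of finite energy, because the conserved energy controls $\int|x|^4Q\,d\lambda$.

**Definition (3): Amplifier.** An amplifier is a set $A$ of $m$ modes with a time-independent symbol such that, for constants $0<\gamma\le L$,
$$|\Delta F|\le L|\Delta\lambda|,\qquad \Delta x\cdot\Delta F_x-\Delta p\cdot\Delta F_p\ge\gamma|\Delta\lambda|^2 . \tag{1.4}$$
Here $\Delta$ denotes the difference between values at any two points. We put
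$$\ell=\frac L\gamma,\qquad \kappa^2=\sup_\lambda\sum_{j,k\in A}|h_{jk}|^2,\qquad K=\frac\kappa\gamma\big(1+\sqrt{1+\ell}\,\big). \tag{1.5}$$
Up to a phase and conjugation, the matrix $(h_{jk})$ is the antilinear part of the Jacobian of $F$. Hence $\kappa\le\sqrt m\,L$.

**Definition (4): Measurement.** A measurement is an admissible evolution, starting at a time $t_0\le0$, with $H=H_A+H_B$ for $t\ge0$. The term $H_A$ is an amplifier, and $H_B$ acts on the remaining modes $B$ and may be switched. Before $t=0$ any settings or couplings may be applied.

**Definition (5): Inferred outcome.** A *reference orbit* of an amplifier is one with $p(0)=0$. Exactly one reference orbit has a given value of $x$ at time $t$ (Lemma B.1). We call its initial value of $x$ the inferred outcome $Y_t(x)$.

## II. Measurement model

### A. Nonlinear amplification

The Hamiltonian of Ref. [1], $H_{amp}=ig(\hat a^{\dagger2}-\hat a^2)/2$, has symbol $gxp/2$. For it, $\gamma=L=\kappa=g$ and $Y_t(x)=x/G$.

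One may add any symbol whose Hessian has norm at most $\epsilon/2$, with $\epsilon<g$. Then $\gamma=g-\epsilon$ and $L=g+\epsilon$. A Josephson cosine is an example, and it gives derivatives of every order in the equation for Q.

Weak nonlinearity is not required. Equation (1.4) holds whenever $h$ has bounded Hessian, is strongly convex in $x+p$, and is strongly concave in $x-p$. For all these symbols, $T_h$ is essentially self-adjoint by the commutator theorem [22], with the number operator as comparison.

### B. Equation of motion for the amplitudes

***Result II.1: Causal consistency.*** For every admissible evolution there is a field $\xi(\lambda,t)$, given explicitly by Eq. (A3), with the following properties. If $\lambda(t_0)$ has density $Q(\cdot,t_0)$, then with probability one
$$\dot\lambda=F(\lambda)+\xi(\lambda,t) \tag{2.1}$$
has a unique solution in the region $Q>0$ for all later times. The density of $\lambda(t)$ is $Q(\cdot,t)$. For each mode $j$ and almost every $t$,
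$$\langle\xi_j\rangle=0,\qquad\langle|\xi_j|^2\rangle\le\sum_k\langle|h_{jk}|^2\rangle,\qquad\langle|\dot\lambda_j|^2\rangle\le\langle|F_j|^2\rangle, \tag{2.2}$$
where $\lambda_j=(x_j,p_j)$.

*Proof:* This is Theorems I and II of Appendix A. $\square$

*Comment:* The field at time $t$ depends only on the state and Hamiltonian at that time. Later choices therefore leave the earlier trajectory unchanged. By Eq. (2.2), a mode absent from $h$ does not move. For phase shifters and beam splitters $h_{jk}=0$, so $\xi=0$ and we recover the setting rotations of Ref. [1].

***Result II.2: The bound on the force is sharp.*** Let the vacuum evolve under $H_{amp}$. Any absolutely continuous trajectories with density Q and square-integrable force $\xi=\dot\lambda-F$ have $\langle|\xi|^2\rangle\ge g^2=|h_{11}|^2$ for almost every $t$.

*Proof:* The variances of Q are $\sigma_x^2=1+G^2$ and $\sigma_p^2=1+G^{-2}$. Differentiating them along trajectories gives $\langle x\xi_x\rangle=-g$ and $\langle p\xi_p\rangle=g$. The Cauchy-Schwarz inequality then gives $\langle|\xi|^2\rangle\ge g^2(\sigma_x^{-2}+\sigma_p^{-2})=g^2$. $\square$

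***Result II.3: Independent white noise is insufficient.*** Consider one mode under $H_{amp}$. Suppose that at some time $t>0$ the pair $(x(t),p(t))$ has density $Q(\cdot,t)$. Suppose also that $p(t)=e^{-gt}p(0)+W$, where $W$ is a centered Gaussian of variance $s>0$, independent of $(x(t),p(0))$. Then $Q(\cdot,t)$ has no zeros. In particular, if the state is pure, it is Gaussian.

*Proof:* For almost every $x$, the function $R(x,p)=e^{p^2/2s}Q(x,p,t)$ is the Laplace transform in $p$ of a positive measure. By the Cauchy-Schwarz inequality,
$$R\big(x,\tfrac{p+p'}2\big)^2\le R(x,p)R(x,p').$$
This holds everywhere by continuity. A single zero would therefore force Q to vanish on a line of constant $x$. That is impossible, since each $\langle\alpha|\psi\rangle$ is a Gaussian times an entire function of $\alpha^*$.

A pure state whose Q function has no zeros is Gaussian [23]. Evolution under $\pm H_{amp}$ preserves Gaussian states. $\square$

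*Comment:* The sampling scheme of Ref. [1] has this independence property. Although numerical agreement is reported there, its joint density cannot be exact for a superposition of two distinct, finitely squeezed states. Its separate marginals for $x$ and $p$ are not affected.

## III. Forward-backward equations

We now consider a measurement, with an arbitrary and possibly entangled state. In Secs. III and IV, the symbols $x,p,\lambda,\xi$ refer to the modes of $A$. Equation (2.2) gives $\|\xi(t)\|_2\le\kappa$, whatever is done to $B$.

Fix $t_f>0$. For each trajectory, let $\Lambda^{t_f}$ be the orbit with
$$\Lambda_p^{t_f}(0)=p(0),\qquad\Lambda_x^{t_f}(t_f)=x(t_f).$$
It exists and is unique by Lemma B.1. Put $\delta=\lambda-\Lambda^{t_f}$ and $\delta F=F(\lambda)-F(\Lambda^{t_f})$. The hidden noise $\delta$ obeys the coupled forward-backward equations
$$\delta x(t)=-\int_t^{t_f}(\delta F_x+\xi_x)\,ds,\qquad \delta p(t)=\int_0^t(\delta F_p+\xi_p)\,ds. \tag{3.1}$$

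***Result III.1: The hidden noise is not amplified.*** For every state, every $t_f$, and $0\le t\le t_f$, we have $\|\delta(t)\|_2\le K$.

*Proof:* We first check finiteness. By Gronwall's inequality, the trajectory stays within $e^{Lt_f}\int_0^{t_f}|\xi|\,ds$ of the orbit that starts at $\lambda(0)$. That orbit has the same $p(0)$ as $\Lambda^{t_f}$. Lemma B.1 then gives $\sup_t|\delta|\le C(t_f)\int_0^{t_f}|\xi|\,ds$, which is square integrable.

Define
$$r=\|\delta\|_2,\qquad u=\|\delta x\|_2^2-\|\delta p\|_2^2,\qquad r_0=\kappa/\gamma .$$
The functions $r$ and $u$ are Lipschitz in time, and $|u|\le r^2$. From Eqs. (1.4) and (3.1), almost everywhere,
$$\dot u\ge2\gamma r(r-r_0),\qquad|\dot r|\le Lr+\kappa. \tag{3.2}$$
The boundary conditions are $u(0)=r(0)^2\ge0$ and $u(t_f)=-r(t_f)^2\le0$.

Whenever $|u|>r_0^2$, we have $r>r_0$, so $u$ is increasing. If $u>r_0^2$ at some time, this persists until $t_f$, contradicting $u(t_f)\le0$. If $u<-r_0^2$ at some time, this holds at all earlier times, contradicting $u(0)\ge0$. Hence
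$$|u|\le r_0^2\ \text{ throughout},\qquad r(0)\le r_0,\qquad r(t_f)\le r_0 .$$

Suppose $r(t)>r_0$. Let $(s_1,s_2)$ be the largest interval containing $t$ on which $r>r_0$. Then $r=r_0$ at both ends. On this interval $|\dot r|\le(L+\gamma)r$, so
$$\Big|\frac d{ds}(r-r_0)^2\Big|\le2(L+\gamma)\,r(r-r_0)\le(1+\ell)\,\dot u .$$
Integrating from $s_1$ to $s_2$ gives $2(r(t)-r_0)^2\le2(1+\ell)r_0^2$. Thus $r(t)\le K$. $\square$

***Result III.2: One classical orbit for all time.*** As $t_f\to\infty$, the orbits $\Lambda^{t_f}$ converge in mean square to an orbit $\Lambda$, and
$$\|\lambda(t)-\Lambda(t)\|_2\le K\quad\text{for all }t\ge0. \tag{3.3}$$
It is the only random orbit with $\Lambda_p(0)=p(0)$ for which this distance stays bounded.

The distribution $\mu_t$ of $\Lambda(t)$ is therefore a positive solution of the classical Liouville equation with
$$\sup_{t\ge0}W_2\big(Q_A(\cdot,t),\mu_t\big)\le K. \tag{3.4}$$
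Here $Q_A$ is the marginal for $A$, and $W_2$ is the quadratic Wasserstein distance.

*Proof:* Let $t_f<t_f'$. The two orbits share $p(0)$. At time $t_f$ their $x$ components differ by at most $K$ in norm, by Result III.1. Lemma B.1 gives
$$\|\Lambda^{t_f}(0)-\Lambda^{t_f'}(0)\|_2\le Ke^{-\gamma t_f}.$$
The initial points therefore converge. The classical flow over a fixed time is Lipschitz, so Result III.1 passes to the limit.

If another orbit with the same $p(0)$ stays at bounded distance, Lemma B.1 bounds the difference of initial points by a constant times $e^{-\gamma t}$, for every $t$. The orbits thus coincide. Finally, the pair $(\lambda(t),\Lambda(t))$ is a coupling that gives Eq. (3.4). $\square$

*Comment (1):* In physical units the bound is $K\sqrt{\hbar/2}$. The constant $K$ depends only on classical rates, and $K/\sqrt m$ is bounded in terms of $\ell$ alone.

*Comment (2):* For $H_{amp}$, Eq. (3.1) gives $\delta x(t)=-\int_t^{t_f}e^{-g(s-t)}\xi_x\,ds$, so $\|\delta x\|_2\le1$. We recover Eq. (1.1), with the noise level of Ref. [1] as the bound.

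*Comment (3):* Take $H_{amp}$ with vacuum input. No classical ensemble achieves a bound below $1$ in Eq. (3.4), because its $p$ tends to zero while $\sigma_p^2\ge1$. The order $\sqrt\hbar$ is therefore optimal. The ensemble that simply starts from $Q(\cdot,0)$ has error at least $\sqrt2\,G-\sqrt{1+G^2}$. Exponential growth thus does occur for the ensemble used in Ref. [11].

## IV. Q model of reality

From here on, $\delta=\lambda-\Lambda$.

### A. Branches

By Lemma B.2, the orbit $\Lambda$ approaches a reference orbit $\Lambda^\circ$. We call $\Lambda^\circ$ the *branch* of the trajectory, and $X=\Lambda^\circ_x(0)$ its *outcome*. The map $X\to\Lambda_x^\circ(t)$ is the nonlinear form of the relation $x_j\to Gx_j$.

***Result IV.1: The inferred outcome converges.*** For every state, $Y_t(x(t))\to X$ in probability. Moreover,
$$\big\langle|Y_t(x(t))-X|\big\rangle\le\varepsilon(t)\equiv Ke^{-\gamma t}+\sqrt\ell\,\langle|p(0)|\rangle\,e^{-2\gamma t}. \tag{4.1}$$

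*Proof:* We have $X=Y_t(\Lambda_x^\circ(t))$, and $Y_t$ has Lipschitz constant at most $e^{-\gamma t}$. Hence
$$|Y_t(x(t))-X|\le e^{-\gamma t}\big(|\delta(t)|+|\Lambda(t)-\Lambda^\circ(t)|\big). \tag{4.2}$$
Both claims follow from Eq. (3.3) and the first bound of Lemma B.2. $\square$

### B. Derivation of Born's rule

***Result IV.2: Every amplifier measures a sharp observable.*** There is a projection-valued measure $\Pi$ on $\mathbb R^m$, depending only on the amplifier, such that for every state and every Borel set $S$,
$$\mathrm{Prob}(X\in S)=\mathrm{Tr}\,\rho_A(0)\Pi(S). \tag{4.3}$$
The support of $\Pi$ is all of $\mathbb R^m$. For $H_{amp}$, it is the spectral measure of $\hat x$.

*Proof:* For a bounded real Lipschitz function $\varphi$, put
$$O_t(\varphi)=U_t^\dagger\,T_{\varphi\circ Y_t}\,U_t,\qquad U_t=e^{-iH_At}.$$
Results II.1 and IV.1 give
$$\mathrm{Tr}\,\rho_A(0)O_t(\varphi)=\langle\varphi(Y_t(x(t)))\rangle\to\langle\varphi(X)\rangle .$$
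This applies to every pure state of $A$ alone. The uniformly bounded operators $O_t(\varphi)$ therefore converge weakly to an operator $O(\varphi)$.

Each expectation value of $O(\varphi)$ is the integral of $\varphi$ against a probability measure. By polarization, $O(\varphi)=\int\varphi\,d\Pi$ for a normalized positive operator-valued measure $\Pi$. Equation (4.3) follows, for mixed and entangled states also. Appendix C shows that $\Pi$ is projective and has full support.

For $H_{amp}$, the operator $O_t(\varphi)$ is $\varphi$ smoothed by a Gaussian of variance $G^{-2}$ and evaluated at $\hat x$. It converges to $\varphi(\hat x)$. $\square$

## V. Macroscopic realism, projection and Bell nonlocality

### A. Branch continuity

Reference [1] introduces as an assumption that a macroscopic system remains on its branch. The following bound holds for every admissible evolution, including amplification that saturates.

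***Result V.1: Trajectories rarely cross a nearly empty gap.*** Let $q(t)$ be the probability under Q that $x_j$ lies in a fixed interval of length $D$. The probability that a trajectory crosses this interval between times $t_1$ and $t_2$ is at most
$$\frac1D\int_{t_1}^{t_2}\sqrt{q(t)\,\langle|F_j|^2\rangle}\;dt .$$

*Proof:* A crossing trajectory travels a distance at least $D$ inside the interval. By the Cauchy-Schwarz inequality and Eq. (2.2), the integral bounds the mean distance traveled there. Markov's inequality completes the proof. $\square$

### B. Entangled systems

We return to a measurement at $A$. Let $V_t$ be the unitary evolution of $B$ from time $0$, and let $t_m\ge0$.

***Result V.2: Weak macroscopic realism.*** The three premises hold in the following form.

1. *Real values.* The amplitude $x_A(t_m)$ determines $X$ with mean error at most $\varepsilon(t_m)$.

2. *Partial locality.* Let two experiments agree up to $t_m$, and differ afterward only in $H_B$. For the same initial amplitudes, their outcomes satisfy $\langle|X-X'|\rangle\le2\varepsilon(t_m)$. The distributions of $X$ and $X'$ are equal.

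3. *Projection.* For bounded Lipschitz $\varphi$, Borel $f$ with $0\le f\le1$, and $t\ge t_m$,
$$\Big|\langle\varphi(X)f(\lambda_B(t))\rangle-\mathrm{Tr}\,\rho(0)\big[O(\varphi)\otimes V_t^\dagger T_fV_t\big]\Big|\le2\,\mathrm{Lip}(\varphi)\,\varepsilon(t_m). \tag{5.1}$$
The trace is the prediction of the projection postulate. If $H_B=0$, the left side vanishes. The distribution of $\lambda_B$ conditioned on $X$ is then exactly the Q function of the projected state.

*Proof:* Part 1 is Eq. (4.1).

In part 2, the trajectories coincide up to $t_m$ by uniqueness. Both outcomes lie within mean distance $\varepsilon(t_m)$ of the same variable $Y_{t_m}(x_A(t_m))$. Their distributions agree by Eq. (4.3).

For part 3, let $\rho_f=\mathrm{Tr}_B[\rho(0)(1\otimes V_t^\dagger T_fV_t)]$, so that $0\le\rho_f\le\rho_A(0)$. Result II.1 gives
$$\langle\varphi(Y_t(x_A(t)))\,f(\lambda_B(t))\rangle=\mathrm{Tr}\,\rho_fO_t(\varphi). \tag{5.2}$$
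Replacing $Y_t(x_A(t))$ by $X$ changes the left side by at most $\mathrm{Lip}(\varphi)\varepsilon(t)$. Replacing $O_t$ by $O$ changes the right side by at most the same amount. To see this, apply Eq. (4.1) to the normalized state $\rho_f$ and use $\rho_f\le\rho_A(0)$. Since $\varepsilon$ decreases, Eq. (5.1) follows.

If $H_B=0$, both $\lambda_B$ and $\rho_f$ are constant. Letting $t\to\infty$ in Eq. (5.2) gives equality. $\square$

***Result V.3: Joint outcomes.*** Suppose an amplifier acts on $B$ from a time $s\ge0$, with outcome $X_B$ and measure $\Pi_B$. Then
$$\mathrm{Prob}(X\in S,\,X_B\in S')=\mathrm{Tr}\,\rho(0)\big[\Pi(S)\otimes V_s^\dagger\Pi_B(S')V_s\big].$$

*Proof:* In Eq. (5.2), take $f$ to be a bounded Lipschitz function of the inferred outcome at $B$, and let $t\to\infty$. Both inferred outcomes converge in probability. The two operator factors are uniformly bounded and converge weakly, so their tensor product does too. $\square$

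*Comment:* Phase shifts followed by $H_{amp}$ at both sites give the quantum distribution of the rotated quadratures. The Bell violation of Ref. [24], used in Ref. [1], is thus reproduced. The trajectories remain continuous when amplification begins, whereas Ref. [1] introduces a discontinuity in the forward direction. The initial density is independent of the settings. Bell's locality assumption fails because the force at $A$ depends on the joint state and on $\lambda_B$.

## VI. Conclusions

The hybrid causal structure proposed for the parametric amplifier does not depend on linearity. Trajectories with the exact Q distribution exist for all admissible evolutions, whatever the order of the equation for Q. For amplifiers satisfying Eq. (1.4), they follow classical orbits for all time, up to noise at the vacuum level. Born's rule and projection follow from this.

The results have limits. The hidden noise is bounded in mean square, and we do not claim that it is Gaussian or independent of the outcome. The model uses one time coordinate and is not shown to be Lorentz invariant. Partial locality is proved for amplified values, not for microscopic ones. Saturating amplifiers are covered by Results II.1 and V.1, but not by the uniform bound (1.2).

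## Appendix A: Trajectory theorems

### Definitions and notation

Represent a state vector by the function $\psi(\lambda)=(4\pi)^{-M/2}\langle\alpha|\psi\rangle$. This embeds the state space isometrically in $L^2(\mathbb R^{2M})$. The inner product $(\cdot,\cdot)$ is antilinear in its first entry. If $P$ is the projector onto the image, then $T_f=PfP$.

For a mixed state $\rho=\sum_n|\psi_n\rangle\langle\psi_n|$, we let $\psi$ be the vector with components $\psi_n$, and sum all products over $n$. In either case $Q=|\psi|^2$.

We use the standard Landau-level operators [25]
$$b_j=\partial_j+\tfrac12\alpha_j^*,\qquad N=\sum_jb_j^\dagger b_j,\qquad[b_j,b_k^\dagger]=\delta_{jk}.$$
The operator $N$ is elliptic, has spectrum $0,1,2,\dots$, and has the range of $P$ as its kernel. It is diagonal in an eigenbasis of the harmonic oscillator on $\mathbb R^{2M}$. Hence $b_j$, $b_j^\dagger$, $P$ and $(N+c)^{-1}$, for $c>0$, preserve Schwartz functions. Since $b_j\psi=0$,
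$$b_j(f\psi)=(\partial_jf)\psi. \tag{A1}$$
Since $b_j$ lowers $N$ by one,
$$1-P=\sum_jb_j^\dagger\frac1{N+1}b_j,\qquad1-\frac1{N+1}=\sum_kb_k^\dagger\frac1{N+2}b_k. \tag{A2}$$

We define the hidden force by
$$\eta_j=\sum_kb_k^\dagger\frac1{N+2}(h_{jk}\psi),\qquad\xi_{x_j}-i\xi_{p_j}=-2i\,\frac{\psi^*\eta_j}{Q}, \tag{A3}$$
with $\xi=0$ where $Q=0$. By Eq. (1.3), $h_{jk}\psi\in L^2$ for almost every $t$.

### Theorem I

*With $v=F+\xi$, the equation $\partial_tQ+\nabla\cdot(vQ)=0$ holds weakly. The relations (2.2) hold as averages over Q, with $v$ in place of $\dot\lambda$.*

**Proof.** Let $f$ be real, smooth and compactly supported. Then $f\psi$ and $Pf\psi$ are Schwartz functions. So $T_f$ maps every state into the domain of $H$, and $HT_f$ is bounded by the closed graph theorem. The Schrödinger equation gives
$$\frac d{dt}\int fQ\,d\lambda=2\,\mathrm{Im}(HT_f\psi,\psi)=2\,\mathrm{Im}(Pf\psi,h\psi).$$
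This holds first on the domain of $H$, and then for all states by density.

Now $(f\psi,h\psi)$ is real. Using Eqs. (A1) and (A2),
$$\begin{aligned}\frac d{dt}\int fQ\,d\lambda&=-2\,\mathrm{Im}\big((1-P)f\psi,\;h\psi\big)\\&=-2\,\mathrm{Im}\sum_j\big((N+1)^{-1}(\partial_jf)\psi,\;(\partial_jh)\psi\big)\\&=-2\,\mathrm{Im}\sum_j\big((\partial_jf)\psi,\;(\partial_jh)\psi-\eta_j\big).\end{aligned} \tag{A4}$$
Each integration by parts pairs a Schwartz function with a tempered one, and so is valid.

We have $2i\partial_jh=F_{x_j}-iF_{p_j}$, and
$$\nabla f\cdot v=\mathrm{Re}\sum_j(\partial_jf)^*(v_{x_j}-iv_{p_j}).$$
The last line of Eq. (A4) is therefore $\int\nabla f\cdot v\,Q\,d\lambda$. This is the continuity equation.

For the bounds, let $\mathcal R$ be the row of operators $b_k^\dagger(N+2)^{-1}$. Then
$$\mathcal R\mathcal R^\dagger=\frac N{(N+1)^2}\le\frac14 .$$
It follows that
$$\int|\xi_j|^2Q\,d\lambda\le4\|\eta_j\|^2\le\sum_k\|h_{jk}\psi\|^2 .$$
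The mean force vanishes because $b_k\psi=0$ implies $(\psi,\eta_j)=0$.

Finally, suppose $\int|F_j|^2Q\,d\lambda=4\|(\partial_jh)\psi\|^2$ is finite. Then $(\partial_jh)\psi-\eta_j=(N+1)^{-1}(\partial_jh)\psi$, and $(N+1)^{-1}$ is a contraction. This gives the last bound in Eq. (2.2). $\square$

### Theorem II

*For almost every initial point, $\dot\lambda=v(\lambda,t)$ has a unique global solution in the region $Q>0$. These solutions carry $Q(\cdot,t_0)$ to $Q(\cdot,t)$.*

**Proof.** *Existence.* We use the superposition principle [26]. Let a weakly continuous family of probability measures solve the continuity equation on a bounded time interval, with a Borel field $v$. Suppose $|v|/(1+|\lambda|)$ is integrable over these measures and time. Then the measures are the one-time marginals of a probability measure on absolutely continuous solutions of $\dot\lambda=v$.

Theorem I and Eq. (1.3) supply these hypotheses on any interval $[t_0,T]$.

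*Avoidance of zeros.* Coherent states are smooth in $\lambda$ and lie in the domain of $H$. Hence $|\partial_tQ|\le C$ and $|\nabla Q|\le C\sqrt Q$ on any ball $|\lambda|\le R$. Along a trajectory, define
$$Z=\int_{t_0}^T\mathbf 1_{|\lambda|\le R}\,\frac{|\partial_tQ|+|v||\nabla Q|}{Q}\,dt .$$
Almost surely $Q>0$ at almost all times, so $Z$ is well defined. Its mean is at most
$$C\int_{t_0}^Tdt\int_{|\lambda|\le R}\big(1+|v|\sqrt Q\big)\,d\lambda,$$
which is finite by Theorem I and the Cauchy-Schwarz inequality.

On a trajectory that stays in the ball, the total variation of $\log(Q+c)$ is at most $Z$, for every $c>0$. Since $Q>0$ initially, Q stays bounded away from zero. Every trajectory lies in some ball of integer radius, so almost none meets a zero.

*Uniqueness.* We have $(N+1)\eta_j=\sum_kb_k^\dagger(h_{jk}\psi)$. All derivatives of the right side are locally bounded, uniformly in time. By interior elliptic regularity, the local $C^1$ norms of $\eta_j$ are at most $C(1+\|\eta_j\|)$, which is integrable in time.

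Thus $v$ is locally Lipschitz where $Q>0$, with a time-integrable constant. Solutions in this region are determined by their initial points. The constructions for different $T$ therefore agree. $\square$

## Appendix B: Classical orbits of an amplifier

For the difference $\Delta$ of two orbits, put $w=|\Delta x|^2-|\Delta p|^2$. Equation (1.4) gives
$$\dot w\ge2\gamma|\Delta|^2\ge2\gamma|w|. \tag{B1}$$

**Lemma B.1.** *Exactly one orbit has prescribed values of $p(0)$ and $x(t)$, and it depends continuously on them. Two orbits with the same $p(0)$ satisfy*
$$|\Delta x(0)|\le e^{-\gamma t}|\Delta x(t)|,\qquad|\Delta p(t)|\le|\Delta x(t)| .$$

*Proof:* If $\Delta p(0)=0$, then $w(t)\ge e^{2\gamma t}|\Delta x(0)|^2\ge0$. This gives both inequalities.

For fixed $p(0)$, the map $x(0)\mapsto x(t)$ is therefore continuous and does not decrease distances. Its range is closed, and is open by invariance of domain. So it is a bijection of $\mathbb R^m$.

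For any two orbits, $w(0)\le w(t)$ gives $|\Delta x(0)|^2\le|\Delta x(t)|^2+|\Delta p(0)|^2$. This proves continuity. $\square$

In particular, $Y_t$ has Lipschitz constant at most $e^{-\gamma t}$. At time $t$ the reference orbits fill the graph $p=\beta_t(x)$ of a 1-Lipschitz function. We write $d_t(\lambda)=|p-\beta_t(x)|$, which is $\sqrt2$-Lipschitz.

**Lemma B.2.** *For every orbit $\Lambda$ there is a reference orbit $\Lambda^\circ$ such that, for all $t\ge0$,*
$$|\Lambda(t)-\Lambda^\circ(t)|\le\sqrt\ell\,e^{-\gamma t}|\Lambda_p(0)|,\qquad|\Lambda(t)-\Lambda^\circ(t)|\le\sqrt2\,\ell\,d_t(\Lambda(t)).$$

*Proof:* For each integer $n$, take the reference orbit whose $x$ agrees with that of $\Lambda$ at time $n$. Its difference from $\Lambda$ has $w\le0$ on $[0,n]$, so $|\Delta x(0)|\le|\Lambda_p(0)|$. A subsequence converges to a reference orbit $\Lambda^\circ$ with $w\le0$ at all times.

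For $s\ge t$, the Lipschitz condition gives $|\Delta(s)|\ge e^{-L(s-t)}|\Delta(t)|$. Hence
$$-w(t)\ge2\gamma\int_t^\infty|\Delta(s)|^2ds\ge|\Delta(t)|^2/\ell. \tag{B2}$$
Equation (B1) also gives $-w(t)\le e^{-2\gamma t}|\Lambda_p(0)|^2$. This proves the first bound. It follows that $\Lambda^\circ_x(0)=\lim_tY_t(\Lambda_x(t))$, so $\Lambda^\circ$ is unique and depends measurably on $\Lambda$.

Since $\beta_t$ is 1-Lipschitz, $|\Delta p|-|\Delta x|\le d_t(\Lambda)$. Thus $-w\le\sqrt2\,d_t(\Lambda)|\Delta|$. Combining this with Eq. (B2) proves the second bound. $\square$

## Appendix C: The measurement is projective

A weak limit of sharp measurements need not be sharp, so a separate argument is required. We work with pure states of $A$ alone, in the notation of Appendix A. Fix a bounded real Lipschitz $\varphi$, and write $O_t=O_t(\varphi)$ and $O=O(\varphi)$.

*Step 1: A commutator bound.* Let $f$ be real and smooth, with $f$ and all its derivatives bounded. For Schwartz states $\chi$, Eqs. (A1) and (A2) give
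$$\|(1-P)f\chi\|^2\le\sum_j\|(\partial_jf)\chi\|^2\le\mathrm{Lip}(f)^2\|\chi\|^2.$$
By density and mollification, $\|[f,P]\|=\|(1-P)fP\|\le\mathrm{Lip}(f)$ for every bounded real Lipschitz $f$. Two consequences are
$$\|T_{f^2}-T_f^2\|\le\mathrm{Lip}(f)^2,\qquad\|d_tT_f\chi\|\le\|f\|_\infty\big(\|d_t\chi\|+\sqrt2\|\chi\|\big). \tag{C1}$$
The first uses $T_{f^2}-T_f^2=Pf(1-P)fP$. For the second, commute $\min(d_t,R)$ through $P$ and let $R\to\infty$.

*Step 2: A rate of convergence.* Define a Hilbert norm, on the states for which it is finite, by
$$n_t(\psi)^2=\|\psi\|^2+\|d_tU_t\psi\|^2 .$$
For normalized $\psi$, the last term is $\langle d_t(\lambda(t))^2\rangle$. Equation (4.2), the second bound of Lemma B.2, and $d_t(\Lambda)\le d_t(\lambda)+\sqrt2|\delta|$ give
$$|Y_t(x(t))-X|\le e^{-\gamma t}\big[(1+2\ell)|\delta(t)|+\sqrt2\,\ell\,d_t(\lambda(t))\big]. \tag{C2}$$
Averaging and using Eq. (3.3) gives $|(\psi,(O-O_t)\psi)|\le Ce^{-\gamma t}n_t(\psi)^2$. The constant $C$ depends on neither $\psi$ nor $t$. Since $O-O_t$ is self-adjoint, polarization gives
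$$|(\chi,(O-O_t)\psi)|\le Ce^{-\gamma t}\,n_t(\chi)\,n_t(\psi). \tag{C3}$$

*Step 3: The limit is multiplicative.* Let $\psi$ be a Schwartz state. The function $d_t$ vanishes at $\Lambda^\circ(t)$, so Lemma B.2 gives
$$d_t(\lambda(t))\le\sqrt2\big(|\delta(t)|+\sqrt\ell\,|p(0)|\big).$$
Hence $n_t(\psi)$ is bounded in $t$. By Eq. (C1), so is $n_t(O_t\psi)$. Taking $\chi=O_t\psi$ in Eq. (C3), we find
$$(O_t\psi,O\psi)-\|O_t\psi\|^2\to0 .$$
The first term tends to $\|O\psi\|^2$ by weak convergence. By Eq. (C1), the second differs from $(\psi,O_t(\varphi^2)\psi)$ by at most $\mathrm{Lip}(\varphi)^2e^{-2\gamma t}\|\psi\|^2$. Schwartz states are dense, so
$$O(\varphi)^2=O(\varphi^2).$$

Let Lipschitz functions $\varphi_n$, with values in $[0,1]$, decrease to the indicator of a closed set $S$. Both $O(\varphi_n)$ and $O(\varphi_n^2)$ decrease strongly to $\Pi(S)$, so $\Pi(S)^2=\Pi(S)$. For a general Borel set, inner regularity expresses $\Pi(S)$ as the strong limit of an increasing net of such projections. It is therefore a projection.

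*Step 4: Full support.* Given $y\in\mathbb R^m$ and $t$, choose $\psi$ so that $U_t\psi$ is the coherent state centered on the reference orbit from $y$ at time $t$. Its Q function has a fixed width. The Lipschitz bound on $Y_t$ and Eq. (C2) give $\langle|X-y|\rangle\le C'e^{-\gamma t}$, with $C'$ independent of $t$. Every neighborhood of $y$ thus has nonzero $\Pi$. $\square$

## References

1. M. D. Reid and P. D. Drummond, arXiv:2205.06070.
2. P. D. Drummond and M. D. Reid, Phys. Rev. Research **2**, 033266 (2020).
3. P. D. Drummond, Phys. Rev. Research **3**, 013240 (2021).
4. S. Friederich, arXiv:2106.13502.
5. J. Fulton, R. Y. Teh and M. D. Reid, Phys. Rev. A **110**, 022218 (2024).
6. C. Hatharasinghe, A. Willis, R. Y. Teh, P. D. Drummond and M. D. Reid, arXiv:2601.02767.
7. W. S. DeWitt and B. H. Feintzeig, arXiv:2507.13593.
8. S. Friederich and M. Tyagi, arXiv:2603.20399.
9. S. Friederich and M. Tyagi, arXiv:2603.28983.
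10. F. Golse and T. Paul, Arch. Ration. Mech. Anal. **223**, 57 (2017).
11. J. Cotler and F. Hernández, arXiv:2509.07185.
12. G. G. de Polavieja, Phys. Lett. A **220**, 303 (1996).
13. M. Veronez and M. A. M. de Aguiar, arXiv:1306.1502; D. V. Zhdanov and D. I. Bondar, arXiv:2007.14691.
14. M. Tyagi and S. Friederich, arXiv:2510.15628.
15. L. Hörmander, Acta Math. **113**, 89 (1965).
16. K. Berndl, D. Dürr, S. Goldstein, G. Peruzzi and N. Zanghì, Commun. Math. Phys. **173**, 647 (1995); S. Teufel and R. Tumulka, Commun. Math. Phys. **258**, 349 (2005).
17. S. Yu. Pilyugin, *Shadowing in Dynamical Systems* (Springer, 1999).
18. J. Lewowicz, J. Differential Equations **38**, 192 (1980). For concave-convex Hamiltonians, see R. T. Rockafellar, J. Optim. Theory Appl. **12**, 367 (1973).
19. J. Vaníček, Phys. Rev. E **70**, 055201(R) (2004).
20. J.-F. Bony, R. Carles, D. Häfner and L. Michel, arXiv:math/0402170.
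21. S. Römer, D. Dürr and T. Moser, arXiv:math-ph/0505074.
22. M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Theorem X.37.
23. N. Lütkenhaus and S. M. Barnett, Phys. Rev. A **51**, 3340 (1995).
24. A. Gilchrist, P. Deuar and M. D. Reid, Phys. Rev. A **60**, 4259 (1999).
25. G. B. Folland, *Harmonic Analysis in Phase Space* (Princeton, 1989); S. Thangavelu, *Lectures on Hermite and Laguerre Expansions* (Princeton, 1993).
26. L. Ambrosio and G. Crippa, Proc. Roy. Soc. Edinburgh A **144**, 1191 (2014), Theorem 3.4.
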